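\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\I}{\mathcal{I}}

\title{A Short Proof of Almost Tight Hardness for $0$-Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $0$-Extension problem asks for an assignment of the vertices of a weighted graph to $k$ terminals, which carry a metric, that fixes the terminals and minimizes the weighted sum of the distances across the edges. An $O(\log k/\log\log k)$-approximation is known. Chen and Zhu~\cite{CZ26} recently proved that the earthmover relaxation has integrality gap $\Omega(\log^{1-\varepsilon}k)$ for every constant $\varepsilon\in(0,1)$, which gives the same hardness of approximation under the Unique Games Conjecture.

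We give a short and self-contained proof of this integrality gap. Our terminals form a vector space over $\F$, and our nonterminals are the cosets of a subspace. The analysis uses two elementary facts about random matrices, Parseval's identity, and an induction on the number of levels in the construction.
\end{abstract}

\section{Introduction}

The $0$-Extension problem of Karzanov~\cite{Kar98} generalizes Multiway Cut~\cite{DJPSY94} and is a special case of Metric Labeling~\cite{KT02}. Its input $\I=(G,w,T,D)$ is a graph $G=(V,E)$, weights $w:E\to\mathbb{R}_{\geq0}$, a set $T\subseteq V$ of $k$ \emph{terminals}, and a metric $D$ on $T$. An \emph{integral assignment} is a map $f:V\to T$ that fixes every terminal. We write $\OPT(\I)$ for the minimum, over these assignments, of
\[
    \cost(f):=\sum_{\{u,v\}\in E}w_{\{u,v\}}\cdot D(f(u),f(v)).
\]

Two linear programs are commonly used to bound $\OPT(\I)$ from below. The \emph{metric relaxation}~\cite{Kar98} replaces $D(f(u),f(v))$ by an arbitrary semimetric on $V$ that extends $D$. C\u{a}linescu, Karloff, and Rabani~\cite{CKR05} rounded it within a factor of $O(\log k)$, and Fakcharoenphol, Harrelson, Rao, and Talwar~\cite{FHRT03} within $O(\log k/\log\log k)$. Its integrality gap was shown to be $\Omega(\sqrt{\log k})$ in~\cite{CKR05} and $\Omega(\log^{2/3}k)$ by Schwartz and Tur~\cite{ST21}.

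The \emph{earthmover relaxation} of Chekuri, Khanna, Naor, and Zosin~\cite{CKNZ04} is at least as strong. For distributions $\mu,\nu$ on $T$, let $W_D(\mu,\nu)$ be the minimum of $\E[D(x,y)]$ over all couplings of $x\sim\mu$ and $y\sim\nu$. The value of the relaxation is
\[
    \EM(\I):=\min_{\mu}\sum_{\{u,v\}\in E}w_{\{u,v\}}\cdot W_D(\mu_u,\mu_v),
\]
where each $\mu_v$ is a distribution on $T$, and $\mu_x$ is the point mass at $x$ for every terminal $x$. The \emph{integrality gap} of $\I$ is $\OPT(\I)/\EM(\I)$. Manokaran, Naor, Raghavendra, and Schwartz~\cite{MNRS08} proved the following statement. Assuming the Unique Games Conjecture, if some instance with $k$ terminals has gap $\alpha>1$, then for every fixed $1\leq r<\alpha$ it is NP-hard to approximate $0$-Extension with $k$ terminals within a factor of $r$.

Karloff, Khot, Mehta, and Rabani~\cite{KKMR09} found instances with earthmover gap $\Omega(\sqrt{\log k})$. Chen and Zhu~\cite{CZ26} recently raised this to $\Omega(\log^{1-\varepsilon}k)$. They iterate the randomized graph extensions of~\cite{ST21}, prune short cycles, and prove that the resulting graphs are locally sparse. They then combine forest decompositions with random retractions to partition every small set of labels.

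\subsection{Our Results}

We give a new proof of the theorem of Chen and Zhu that needs none of these steps.

\begin{theorem}[\cite{CZ26}]\label{thm:gap}
For each $\varepsilon\in(0,1)$ there is $c_\varepsilon>0$ such that, for infinitely many $k$, some $0$-Extension instance $\I$ with $k$ terminals satisfies
\[
    \OPT(\I)/\EM(\I)\geq c_\varepsilon\log^{1-\varepsilon}k.
\]
\end{theorem}

As in~\cite{CZ26}, the hardness result follows by applying the theorem of~\cite{MNRS08} with $r$ equal to half of this lower bound. A proof of the Unique Games Conjecture, which would make the result unconditional, was announced in~\cite{OAI26}.

\begin{theorem}[\cite{CZ26}]\label{thm:hardness}
Assume the Unique Games Conjecture. For each $\varepsilon\in(0,1)$ there is $c'_\varepsilon>0$ such that, for infinitely many fixed $k$, approximating $0$-Extension with exactly $k$ terminals within a factor of $c'_\varepsilon\log^{1-\varepsilon}k$ is NP-hard.
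\end{theorem}

\subsection{Overview of Our Approach}

\paragraph{Linear towers and the fractional solution.}
We use a chain $X_0\subset X_1\subset\dots\subset X_t$ of vector spaces over $\F$, each obtained from the previous one by adding a block of $m$ bits. The terminals are the points of $X_t$. Their metric is generated by vectors whose lengths grow geometrically with their level. The short generators of level $j$, called \emph{steps}, are sparse in block $j$ and random in all lower blocks. The nonterminals are the cosets of $X_0$, and the fractional solution gives each coset the uniform distribution on its own points. Neighboring cosets are translates of each other, so this solution is cheap.

\paragraph{Displacements and the integral lower bound.}
Given an assignment $f$, we study its displacement $g(x)=f(x+X_0)-x$. If $f$ is cheap, then the top block of $g$ usually has small Hamming weight, and $g$ usually changes little along a step. We show that these two properties pass from $X_j$ to $X_{j-1}$. The sparse parts of the steps let us remove a top block of small weight without increasing distances. The random parts give a Poincar\'e inequality, which makes the next block nearly constant on a typical coset of $X_{j-1}$. We restrict to such a coset and subtract the constant. After $t$ rounds we have a map on $X_0$ whose values have small weight. But $f$ sees only the coset of $x$, so this map is a translation, and its average weight is $m/2$.

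\subsection{Other Related Work}

\paragraph{Gap instances.}
The outline of our instance comes from~\cite{ST21,CZ26}: a tower of extensions with geometrically increasing edge lengths, weights inverse to the lengths, and one edge to each terminal. The fractional solution, uniform on the smallest fibers of the tower, is that of~\cite{CZ26}. Schwartz and Tur also pointed out the analogy with group extensions. What we add is the choice of linear extensions with a sparse part and a random part, and the top-down analysis of the displacement. The analysis in~\cite{CZ26} instead builds representative labels from the bottom up.

\paragraph{Linear codes.}
Khot and Naor~\cite{KN06} studied the earthmover distance between cosets of a linear code, and Lemma~\ref{lem:poincare} is a version of their Fourier argument. Lemmas~\ref{lem:sparse} and~\ref{lem:dense} are standard facts about low-density parity-check matrices~\cite{Gal62,SS96} and random Cayley graphs~\cite{AR94}, which we prove for completeness. The equivalence relation in Lemma~\ref{lem:decode} is a form of the clustering property of expander codes, used for example by Anshu, Breuckmann, and Nirkhe~\cite{ABN23}.

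\section{Preliminaries}

For a vector $y$ over $\F$, let $|y|$ be its Hamming weight. Addition and subtraction of such vectors coincide, and we write whichever is more suggestive. We let $[n]:=\{1,\dots,n\}$, and $\log$ is the natural logarithm. Expectations are over independent uniform choices from the indicated sets or lists.

For $\varphi:\F^d\to\{\pm1\}$, let $\widehat\varphi(\xi):=\E_x[\varphi(x)(-1)^{\langle\xi,x\rangle}]$. Parseval's identity, applied to the function $x\mapsto(\varphi(x)-\varphi(x+z))/2$, gives
\begin{equation}\label{eq:parseval}
    \Pr_x[\varphi(x+z)\neq\varphi(x)]=\sum_{\xi:\,\langle\xi,z\rangle=1}\widehat\varphi(\xi)^2
    \qquad\text{for every }z\in\F^d.
\end{equation}

Throughout, we fix an integer $t\geq1$ and set $\delta:=10^{-6}/t$ and $K:=20t/\delta$. We also fix an integer $\lambda\geq4K$ and set
\[
    m:=\lambda^{t+1},\qquad n:=12tm,\qquad \sigma_i:=m\lambda^i\quad(0\leq i\leq t).
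\]
The gap will be of order $\lambda^t$, while $\log k$ will be of order $m$.

\section{Linear Towers}\label{sec:towers}

In this section, we define the terminal metric and prove the two properties that drive the induction. For $0\leq j\leq t$, let $X_j:=(\F^m)^{j+1}$, and denote the blocks of $y\in X_j$ by $y_0,\dots,y_j$. For $j\geq1$, we write elements of $X_j$ as pairs $(v,p)$ with $v\in X_{j-1}$ and $p\in\F^m$, and we identify $v$ with $(v,0)$.

\subsection{Two Random Matrices}

The first matrix supplies the sparse parts of the steps.

\begin{lemma}\label{lem:sparse}
There is a matrix $H\in\F^{m\times n}$ whose columns have weight at most $5$, such that $|Hb|\geq|b|$ for every $b\in\F^n$ with $|b|\leq4\delta m$.
\end{lemma}

\begin{proof}
Let each column be the sum of five standard basis vectors, all drawn uniformly and independently. Fix $b$ of weight $q$, where $1\leq q\leq4\delta m$. Then $Hb$ is the sum of $5q$ draws. Call a draw a \emph{repeat} if it equals an earlier one of these draws. If there are at most $2q$ repeats, then at least $5q-2\cdot 2q=q$ basis vectors are drawn exactly once, so $|Hb|\geq q$. Given the earlier draws, each draw is a repeat with probability at most $5q/m$. Hence $|Hb|<q$ has probability at most $2^{5q}(5q/m)^{2q}$. There are at most $(en/q)^q\leq(33tm/q)^q$ vectors of weight $q$, so the total failure probability is at most
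\[
    \sum_{1\leq q\leq4\delta m}\left(\frac{26400\,tq}{m}\right)^q\leq\sum_{q\geq1}9^{-q}<1.\qedhere
\]
\end{proof}

We fix such an $H$. The second matrix supplies the random parts.

\begin{lemma}\label{lem:dense}
For every $j\in[t]$, there is a linear map $R_j:\F^n\to X_{j-1}$ with the following property. Let $S_j$ be the list of the $n$ vectors $(R_jb,Hb)\in X_j$ with $|b|=1$. Then
\[
    \Pr_{s\in S_j}[\langle\xi,s\rangle=1]\geq\frac14
    \qquad\text{for every }\xi=(\alpha,\gamma)\in X_j\text{ with }\alpha\neq0.
\]
\end{lemma}

\begin{proof}
Choose the columns of $R_j$ uniformly and independently. For a fixed $\xi$ with $\alpha\neq0$, the $n$ bits $\langle\xi,s\rangle$ are uniform and independent. By Hoeffding's inequality, fewer than $n/4$ of them equal $1$ with probability at most $e^{-n/8}=e^{-1.5tm}$. There are at most $2^{(t+1)m}\leq4^{tm}$ choices of $\xi$, and $4<e^{1.5}$.
\end{proof}

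\subsection{Construction of the Metric}

We fix the maps $R_j$ and the lists $S_j$ from Lemma~\ref{lem:dense}.

\begin{definition}[Tower Norms]
For $i\in[t]$, a \emph{level-$i$ step} is a member of $S_i$, and it has length $\lambda^i$. For $0\leq i\leq t$, a \emph{level-$i$ jump} is an arbitrary vector of $X_i$, and it has length $\sigma_i$. For $y\in X_j$, let $\|y\|_j$ be the minimum total length of a list of steps and jumps, all of level at most $j$, whose sum is $y$.
\end{definition}

Clearly $\|x-y\|_j$ is a metric on $X_j$. Every $y\in X_j$ satisfies
\begin{equation}\label{eq:norm}
    \|y\|_j\leq\sigma_j
    \qquad\text{and}\qquad
    \frac{|y_j|}{m}\leq5\,\frac{\|y\|_j}{\sigma_j}.
\end{equation}
The first bound uses a single jump. For the second, a level-$j$ step changes at most $5$ bits of block $j$, a level-$j$ jump changes at most $m$, and lower levels change none. So at most $5/\lambda^j$ bits change per unit of length.

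\subsection{Structural Properties}

We first show that a Hamming-valued function that varies little along level-$j$ steps varies little on the cosets of $X_{j-1}$.

\begin{lemma}\label{lem:poincare}
For every $j\in[t]$ and every $F:X_j\to\F^m$,
\[
    \E_{x\in X_j,\,v\in X_{j-1}}|F(x+v)-F(x)|\leq2\E_{x\in X_j,\,s\in S_j}|F(x+s)-F(x)|.
\]
\end{lemma}

\begin{proof}
It suffices to treat one output bit of $F$, viewed as a function $\varphi:X_j\to\{\pm1\}$. Expand both sides using~\eqref{eq:parseval}, and consider $\xi=(\alpha,\gamma)$. The coefficient of $\widehat\varphi(\xi)^2$ on the left is $0$ if $\alpha=0$ and $1/2$ otherwise. In the latter case, its coefficient on the right is at least $2\cdot\frac14$ by Lemma~\ref{lem:dense}.
\end{proof}

We next show how to remove the top block when it has small weight. The idea is to cancel the lower-block contribution of the level-$j$ steps, which can be read off from the top block.

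\begin{lemma}\label{lem:decode}
For every $j\in[t]$, there is a map $\Pi_j:X_j\to X_{j-1}$ satisfying the following properties:
\begin{enumerate}
    \item $\Pi_j(y+z)=\Pi_j(y)+z$ for all $y\in X_j$ and $z\in X_{j-1}$;
    \item $\|\Pi_j(y)-\Pi_j(y')\|_{j-1}\leq\|y-y'\|_j$ for all $y,y'\in X_j$ with $|y_j|,|y'_j|\leq\delta m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B:=\{p\in\F^m:|p|\leq\delta m\}$. For $p,p'\in B$, write $p\sim p'$ if $p-p'=Hb$ for some $b$ with $|b|\leq2\delta m$. This $b$ is unique by Lemma~\ref{lem:sparse}, and we denote it by $b(p,p')$. If $p\sim p'$ and $p'\sim p''$, then $c:=b(p,p')+b(p',p'')$ has weight at most $4\delta m$, so Lemma~\ref{lem:sparse} gives
\[
    |c|\leq|Hc|=|p-p''|\leq2\delta m.
\]
Thus $p\sim p''$ and $b(p,p'')=c$. In particular, $\sim$ is an equivalence relation. Choose a point $p^*$ in each class and set $\beta(p):=b(p,p^*)$ on that class, so that $\beta(p)-\beta(p')=b(p,p')$ whenever $p\sim p'$. Set $\beta(p):=0$ for $p\notin B$, and define
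\[
    \Pi_j(v,p):=v-R_j\beta(p).
\]

The first property is immediate. For the second, let $y=(v,p)$ and $y'=(v',p')$ with $p,p'\in B$. By~\eqref{eq:norm}, we may assume that $\|y-y'\|_j<\sigma_{j-1}$. A shortest representation of $y-y'$ then has no level-$j$ jump, and it has at most $\sigma_{j-1}/\lambda^j=m/\lambda\leq2\delta m$ level-$j$ steps. These steps sum to $(R_jb,Hb)$ for some $b$ with $|b|\leq2\delta m$. The remaining terms sum to some $z\in X_{j-1}$ with $\|z\|_{j-1}\leq\|y-y'\|_j$. Therefore
\[
    p-p'=Hb\qquad\text{and}\qquad v-v'=R_jb+z.
\]
The first equation gives $b=\beta(p)-\beta(p')$, and the second then gives $\Pi_j(y)-\Pi_j(y')=z$.
\end{proof}

\section{The Integrality Gap Instance}\label{sec:instance}

\subsection{Construction of the Instance}

The instance $\I$ has terminal set $T:=X_t$ with metric $D(x,y):=\|x-y\|_t$, so $k=2^{(t+1)m}$. It has one nonterminal for each coset $\bar x:=x+X_0$ in $X_t$. For every $x\in X_t$, we add
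\begin{enumerate}
    \item a \emph{terminal edge} $\{\bar x,x\}$ of weight $1/(mk)$;
    \item for every $i\in[t]$ and $s\in S_i$, a \emph{level-$i$ edge} $\{\bar x,\overline{x+s}\}$ of weight $1/(\lambda^ink)$.
\end{enumerate}
There are no loops, since $H$ has no zero column. Parallel edges are merged by adding their weights. An integral assignment $f$ has $\cost(f)=\sum_{i=0}^tC_i(f)$, where
\[
    C_0(f):=\frac1m\E_{x\in X_t}\|f(\bar x)-x\|_t,
    \qquad
    C_i(f):=\frac1{\lambda^i}\E_{x\in X_t,\,s\in S_i}\|f(\overline{x+s})-f(\bar x)\|_t\quad(i\in[t]).
\]

\subsection{A Fractional Solution of Small Cost}

\begin{lemma}\label{lem:fractional}
The instance $\I$ satisfies $0<\EM(\I)\leq t+1$.
\end{lemma}

\begin{proof}
Let $\mu_{\bar x}$ be uniform on the coset $\bar x$. Every point of this coset is within one level-$0$ jump of $x$, so $W_D(\mu_{\bar x},\mu_x)\leq m$. For $s\in S_i$, translation by $s$ couples $\mu_{\bar x}$ with $\mu_{\overline{x+s}}$ at cost at most $\lambda^i$. Hence the terminal edges contribute at most $1$ in total, and so do the edges of each level. The value is positive because a nonterminal is adjacent to two distinct terminals.
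\end{proof}

\section{The Integral Lower Bound}\label{sec:integral}

In this section, we prove the following bound and deduce Theorem~\ref{thm:gap}.

\begin{lemma}\label{lem:integral}
Every integral assignment $f$ for $\I$ satisfies $\cost(f)\geq(\lambda/K)^t/20$.
\end{lemma}

\subsection{Descending the Tower}

We call a map $g:X_j\to X_l$ \emph{equivariant} if $g(x+z)=g(x)+z$ for all $x\in X_j$ and $z\in X_0$. We measure the size of its top block, and its variation along the steps of each level $i\in[j]$, by
\[
    \Phi_0(g):=\E_{x\in X_j}\frac{|g(x)_l|}{m},
    \qquad
    \Phi_i(g):=\E_{x\in X_j,\,s\in S_i}\min\left\{1,\frac{\|g(x+s)-g(x)\|_l}{\sigma_{i-1}}\right\}.
\]
Let $\Phi(g):=\sum_{i=0}^j\Phi_i(g)$. The next lemma shows that these quantities cannot all be small.

\begin{lemma}\label{lem:descent}
For every $0\leq j\leq t$, every equivariant map $g:X_j\to X_j$ satisfies $\Phi(g)\geq K^{-j}/2$.
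\end{lemma}

\begin{proof}
We use induction on $j$. If $j=0$, then $g(x)=g(0)+x$ is uniform on $\F^m$, so $\Phi(g)=1/2$.

Let $j\geq1$, and set $h:=\Pi_j\circ g:X_j\to X_{j-1}$. This map is equivariant by the first property in Lemma~\ref{lem:decode}. By Markov's inequality, $|g(x)_j|>\delta m$ holds for at most a $\Phi_0(g)/\delta$ fraction of the points $x$. The second property in Lemma~\ref{lem:decode} applies to $g(x)$ and $g(x+s)$ unless $x$ or $x+s$ is such a point. Since the minimum defining $\Phi_i$ is at most $1$,
\begin{equation}\label{eq:decode}
    \Phi_i(h)\leq\Phi_i(g)+\frac{2}{\delta}\,\Phi_0(g)\qquad\text{for every }i\in[j].
\end{equation}

For every $x\in X_j$, define an equivariant map $h^x:X_{j-1}\to X_{j-1}$ by
\[
    h^x(v):=h(x+v)-h(x).
\]
We average over a uniform $x\in X_j$. For every fixed $v$, the point $x+v$ is also uniform, so $\E_x\Phi_i(h^x)=\Phi_i(h)$ for $1\leq i\leq j-1$. For the remaining term, we apply Lemma~\ref{lem:poincare} to block $j-1$ of $h$, and then both bounds of~\eqref{eq:norm} in $X_{j-1}$:
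\[
    \E_x\Phi_0(h^x)
    \leq2\E_{x\in X_j,\,s\in S_j}\frac{|h(x+s)_{j-1}-h(x)_{j-1}|}{m}
    \leq10\,\Phi_j(h).
\]
The induction hypothesis and~\eqref{eq:decode} now give
\[
    \frac{K^{-(j-1)}}{2}
    \leq\E_x\Phi(h^x)
    \leq10\sum_{i=1}^j\Phi_i(h)
    \leq10\sum_{i=1}^j\Phi_i(g)+\frac{20j}{\delta}\,\Phi_0(g)
    \leq K\,\Phi(g).\qedhere
\]
\end{proof}

\subsection{From Assignments to Displacements}

It remains to apply Lemma~\ref{lem:descent} to the displacement of an assignment.

\begin{proof}[Proof of Lemma~\ref{lem:integral}]
Define $g:X_t\to X_t$ by $g(x):=f(\bar x)-x$. Adding an element of $X_0$ to $x$ does not change $\bar x$, so $g$ is equivariant. By~\eqref{eq:norm},
\[
    \Phi_0(g)\leq\frac{5}{\sigma_t}\E_{x\in X_t}\|g(x)\|_t=\frac{5C_0(f)}{\lambda^t}.
\]
For $s\in S_i$, the triangle inequality gives $\|g(x+s)-g(x)\|_t\leq\|f(\overline{x+s})-f(\bar x)\|_t+\lambda^i$. Since $\lambda^i/\sigma_{i-1}=\lambda/m=\lambda^{-t}$, we obtain
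\[
    \Phi_i(g)\leq\frac{C_i(f)+1}{\lambda^t}\qquad\text{for every }i\in[t].
\]
Summing these bounds and applying Lemma~\ref{lem:descent} yields
\[
    5\cost(f)+t\geq\lambda^t\,\Phi(g)\geq\frac{(\lambda/K)^t}{2}.
\]
Finally, $\lambda\geq4K$ implies $t\leq4^t/4\leq(\lambda/K)^t/4$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Choose $t\geq1$ with $1/(t+1)\leq\varepsilon$. For every integer $\lambda\geq4K$, the instance $\I$ has $1\leq\log k\leq(t+1)\lambda^{t+1}$, and hence $\lambda^t\geq(\log k)^{t/(t+1)}/(t+1)$. Lemmas~\ref{lem:fractional} and~\ref{lem:integral} give
\begin{equation}\label{eq:final}
    \frac{\OPT(\I)}{\EM(\I)}\geq\frac{\lambda^t}{20(t+1)K^t}\geq\frac{\log^{1-\varepsilon}k}{20(t+1)^2K^t}.
\end{equation}
The last denominator depends only on $\varepsilon$, and $k\to\infty$ as $\lambda\to\infty$.
\end{proof}

\begin{remark}
The first inequality in~\eqref{eq:final} holds for all $t\geq1$ and all integers $\lambda\geq4K$, so we may also let $t$ grow. Recall that $K=2\cdot10^7t^2$, and take $\lambda=K^t$ with $t\geq2$. Then $\log\log k=\Theta(t^2\log t)$, and the gap is at least $\log k/(20(t+1)^2K^{2t})$. For infinitely many $k$, the gap is therefore at least
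\[
    \log k\cdot\exp\left(-O\left(\sqrt{\log\log k\cdot\log\log\log k}\right)\right).
\]
\end{remark}

\end{document}
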